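\documentclass[12pt]{article}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{question}[thm]{Question}

\newcommand{\RCA}{\mathsf{RCA}_0}
\newcommand{\ACA}{\mathsf{ACA}_0}
\newcommand{\WKL}{\mathsf{WKL}}
\newcommand{\RT}{\mathsf{RT}^2_2}
\newcommand{\RTVC}{\mathsf{RT}_{\mathrm{VC}}}
\newcommand{\ADS}{\mathsf{ADS}}
\newcommand{\CAC}{\mathsf{CAC}}
\newcommand{\SCAC}{\mathsf{SCAC}}
\newcommand{\IND}{\mathsf{IND}}
\newcommand{\BB}{\mathsf{BB}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\rk}{\operatorname{rk}}

\title{Dividing lines for Ramsey's Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

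\begin{document}

\maketitle

\section{Introduction}

Many principles in reverse mathematics arise by restricting Ramsey's Theorem to a special class of colorings, and it is hard to predict from the class how strong the restriction will be. The basic example is due to Lerman, Solomon and Towsner \cite{LST}, who proved that the restriction to linear orders is strictly weaker than the restriction to partial orders. Here we identify a property of linear orders which accounts for this, namely finite VC-dimension. We then show that their theorem is one case of a classification that covers all first-order theories and all exponents, and whose cases are dividing lines of model theory.

We first recall the principles involved. For background, see \cite{Simpson} on reverse mathematics and \cite{Shelah,Simon} on model theory. We say that a principle \emph{implies} another if every Turing ideal satisfying the first satisfies the second. Our non-implications are therefore witnessed by $\omega$-models and hold over $\RCA$ as well. A \emph{Scott ideal} is a Turing ideal satisfying weak K\"onig's lemma ($\WKL$). For sets of numbers, $F<G$ means that each element of $F$ is less than each element of $G$.

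\begin{defn}
A \emph{coloring of exponent $n$} of a linearly ordered set $X$ is a map $c:[X]^n\to\{0,1\}$. A set is \emph{$i$-homogeneous} if all its $n$-subsets have color $i$. A \emph{pattern} is a coloring of a finite set, up to order isomorphism. It \emph{occurs} in $Y\subseteq X$ if it is the restriction of $c$ to a subset of $Y$.
\end{defn}

($\RT$) Every coloring of $\omega$ of exponent $2$ has an infinite homogeneous set.

\medskip
($\CAC$) Every partial order on $\omega$ has an infinite chain or antichain.

\medskip
($\ADS$) Every linear order on $\omega$ has an infinite monotone sequence.

\medskip
The principle $\SCAC$ is $\CAC$ for \emph{stable} orders: those in which each element is either below almost all elements or incomparable with almost all elements, and their duals. Hirschfeldt and Shore \cite{HS} studied the chain $\RT\to\CAC\to\ADS$ and asked whether the last implication reverses. It was shown in \cite{LST} that $\ADS$ does not even imply $\SCAC$. Patey \cite{PateyPO} recast this as a preservation theorem, and Towsner \cite{Towsner} proved that the separation survives the addition of $\WKL$.

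Throughout, $T$ is a complete theory in a countable language, and variables stand for tuples.

\begin{defn}
Let $\varphi(x_1,\dots,x_n)$ be a formula. A coloring $c$ of $X$ is a \emph{$\varphi$-coloring} if for every finite $F\subseteq X$ there are tuples $(a_t)_{t\in F}$ in a model of $T$ such that, for $t_1<\dots<t_n$ in $F$, we have $c(\{t_1,\dots,t_n\})=1$ if and only if $\varphi(a_{t_1},\dots,a_{t_n})$ holds.
\end{defn}

($\IND(T)$) For every formula $\varphi$, every $\varphi$-coloring of $\omega$ has an infinite homogeneous set.

\medskip
This is the extraction of indiscernible subsequences in models of $T$, one formula at a time. We write $\IND^n(T)$ for its restriction to exponents at most $n$. When $T$ is the theory of dense linear orders, $\ADS$ is the case $\varphi=(x_1<x_2)$.

Recall that $T$ is \emph{stable} if no formula has the order property. It is \emph{NIP} if each formula $\psi(x;y)$ defines a family of sets of finite VC-dimension, and otherwise it has the \emph{independence property} (IP). Two further dividing lines concern trees. Order the leaves of $K^h$ lexicographically, and let $\delta(\eta,\nu)$ be the length of the meet of $\eta$ and $\nu$.

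\begin{defn}
$T$ \emph{codes trees} if there is a formula $\varphi(x,y,z)$ such that, for every $h$, the following is a $\varphi$-coloring of $2^h$: a triple $\eta<\nu<\mu$ has color $1$ if and only if $\delta(\eta,\nu)>\delta(\nu,\mu)$.
\end{defn}

Real closed fields code trees, by $y-x<z-y$ and $a_\eta=\sum_k\eta(k)4^{-k}$. The \emph{treeless} theories were introduced by Kaplan, Ramsey and Simon \cite{KRS}, who showed that they include all stable theories and all binary theories. We give the definition in Section \ref{sec:background}.

Treelessness corresponds to a principle about finitely branching trees. For $d:\omega\to\omega$ and $x<y$, put $\delta_d(x,y)=\min\{d(s)\mid x<s\le y\}$. We think of $\omega$ as the leaves of a tree in which $x$ and $y$ meet at depth $\delta_d(x,y)$. A set $x_1<\dots<x_r$ is \emph{flat} if the numbers $\delta_d(x_j,x_{j+1})$ are all equal.

\medskip
($\BB$) Bounded Branching: If $\lim_s d(s)=\infty$, then for some $r$ there is an infinite set with no flat subset of size $r$.

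\medskip
Our main theorem determines which theories reach each of these principles.

\begin{thm}\label{thm:main}
Let $T$ be a complete theory in a countable language.
\begin{enumerate}
\item[(1)] If $T$ is stable, then every Turing ideal satisfies $\IND(T)$. Otherwise, $\IND^2(T)$ implies $\ADS$.
\item[(2)] If $T$ is NIP and treeless, then $\IND(T)+\WKL$ does not imply $\SCAC$. If $T$ has IP, then $\IND^2(T)$ is equivalent to $\RT$.
\item[(3)] If $T$ is treeless, then $\IND(T)+\WKL$ does not imply $\BB$. Otherwise, $\IND(T)$ implies $\BB$.
\item[(4)] If $T$ does not code trees, then $\IND(T)+\WKL$ does not imply $\ACA$. Otherwise, $\IND(T)$ is equivalent to $\ACA$.
\end{enumerate}
\end{thm}

So algebraically closed fields, dense linear orders, the random graph and real closed fields lie at four different levels. The separations of $\ADS$ from $\SCAC$ in \cite{LST,Towsner} follow from (2) for dense linear orders.

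For pairs, no assumption on trees is needed, and no ambient theory. Define the \emph{VC-dimension} of a coloring $c$ of exponent $2$ to be that of the family of sets $\{x<y\mid c(\{x,y\})=1\}$, for $y\in\omega$. By the Sauer--Shelah lemma, it is finite for every graph of finite VC-dimension, and for every $\varphi$-coloring when $T$ is NIP. This includes all semialgebraic graphs of bounded complexity.

\medskip
($\RTVC$) Every coloring of $\omega$ of exponent $2$ and finite VC-dimension has an infinite homogeneous set.

\begin{thm}\label{thm:VC}
$\RTVC+\WKL$ does not imply $\SCAC$, and $\ADS$ does not imply $\RTVC$.
\end{thm}

\begin{cor}
For every $T$, if $\IND^2(T)+\WKL$ implies $\SCAC$, then $T$ has IP and $\IND^2(T)$ is equivalent to $\RT$.
\end{cor}

\begin{proof}
If $T$ is NIP, then $\RTVC$ implies $\IND^2(T)$. Apply Theorem \ref{thm:VC} and Theorem \ref{thm:main}(2).
\end{proof}

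\begin{cor}
Suppose that $\RT+\WKL$ implies $\IND(T)$. Then over $\WKL$, the principle $\IND(T)$ is trivial if $T$ is stable, implies $\ADS$ but not $\SCAC$ if $T$ is unstable and NIP, and is equivalent to $\RT$ if $T$ has IP. In particular, there is no theory $T$ for which $\IND(T)$ is equivalent over $\WKL$ to $\CAC$ or to $\SCAC$.
\end{cor}

\begin{proof}
The random graph is treeless and has IP. So by Theorem \ref{thm:main}(2) and (3), $\RT+\WKL$ does not imply $\BB$. Hence $T$ is treeless, and (1) and (2) give the trichotomy. The last statement follows because $\CAC+\WKL$ does not imply $\RT$ \cite{Towsner}.
\end{proof}

Kierstead and Remmel \cite{KR1,KR2} studied the effective content of indiscernibles, and used stability theory to build decidable models with computable indiscernibles. Finite Ramsey bounds in stable and NIP structures appear in \cite{EG,CST}. Restrictions of Ramsey's Theorem by forbidden patterns are studied in \cite{PateyRL,LP}, and tree-like patterns govern the coding of the jump in \cite{CP,PateyRL}.

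Our proof borrows from two sources. The challenges of Section \ref{sec:sep} are a variant of Towsner's transitive linear requirements \cite{Towsner}, and Lemmas \ref{lem:WKL} and \ref{lem:ground} adapt his arguments. The use of NIP in Lemma \ref{lem:block} follows Scow's argument for indiscernibles indexed by ordered graphs \cite{Scow}. The main new step is Proposition \ref{prop:step}. It reduces preservation, in any exponent, to a finite partition property which the model theory can verify.

\section{$\IND(T)$ background}\label{sec:background}

This section gives a finite description of treelessness and proves the positive implications in Theorem \ref{thm:main}. We often modify a formula by lengthening its tuples. We may append parameters to every tuple, or merge several tuples into one and let the new formula read only some of them.

Give $\omega^{\le\omega}$ its tree order, meet, lexicographic order and a predicate for the set $\omega^\omega$ of leaves. A \emph{treetop indiscernible} is a family $(a_\eta)_{\eta\in\omega^{\le\omega}}$ in which the type of a finite subfamily depends only on the quantifier-free type of its indices. The theory $T$ is \emph{treeless} if, for every such family and every $\xi\in\omega^{<\omega}$, the tuples at the leaves above $\xi$ form an indiscernible sequence over $a_\xi$.

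We use the modeling property \cite[Section 3]{KRS}. It says that for any family indexed by $\omega^{\le\omega}$ there is a treetop indiscernible with the following property: a formula which holds in the given family on all index tuples of some quantifier-free type also holds on those index tuples in the new family.

\begin{defn}
Let $n\geq2$ and let $\eta_1<\dots<\eta_n$ be leaves. Cut this sequence at each $j$ for which $\delta(\eta_j,\eta_{j+1})$ is minimal. The lengths of the pieces form a composition of $n$ with at least two parts, called the \emph{split}. A \emph{rule} is a map $\chi$ from such compositions to $\{0,1\}$. The coloring $c_{\chi,K,h}$ of $K^h$ gives each $n$-set the value of $\chi$ at its split. A formula $\varphi$ \emph{realizes} $\chi$ if every $c_{\chi,K,h}$ is a $\varphi$-coloring.
\end{defn}

\begin{prop}\label{prop:treeless}
$T$ is treeless if and only if no formula realizes a nonconstant rule.
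\end{prop}

\begin{proof}
Suppose $\varphi$ realizes a nonconstant $\chi$. By compactness there are tuples indexed by $\omega^\omega$ on which $\varphi$ is given by $\chi$. By the modeling property we may take them to be the leaves of a treetop indiscernible. They are not an indiscernible sequence.

Now suppose that no nonconstant rule is realized. The \emph{shape} of a finite set of leaves is the ordered tree it spans, with nonbranching nodes suppressed. Call $(b_\eta)_{\eta\in\omega^\omega}$ a \emph{leaf indiscernible} if the type of an increasing tuple depends only on its shape.

\medskip\noindent\emph{Step 1: every leaf indiscernible is an indiscernible sequence.}
Otherwise, let $r$ be least such that, in some leaf indiscernible, two shapes with equally many leaves and with at most $r$ children at each node have different types.

Binary shapes are connected by rotations $((S_1S_2)S_3)\leftrightarrow(S_1(S_2S_3))$. If $r\ge3$, we can remove the nodes with $r$ children one at a time, replacing each by a binary tree. So some formula $\theta$ distinguishes two shapes which differ only in how subtrees $S_1,\dots,S_k$ are joined to form the subtree at one node. If $r=2$, then $k=3$ and the difference is a rotation. If $r\ge3$, then $k=r$, and the subtrees are joined at a single node in one shape and by a binary tree in the other.

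Fix leaves for the common outer part, and let $\xi$ be a node at the place in question. For $\eta\in\omega^h$, let $b'_\eta$ list the tuples at the fixed leaves and at copies of $S_1,\dots,S_k$ placed in a fixed way above $\xi^\frown\eta$. The type of an increasing tuple of the $b'_\eta$ depends only on its shape, and not on $h$. By compactness, these types are those of a leaf indiscernible.

Let $\psi(y_1,\dots,y_k)$ apply $\theta$ to the outer part and to the copy of $S_j$ in $y_j$, for $j=1,\dots,k$. Then $\psi$ distinguishes the two ways of joining. If $r=2$, then $\psi$ realizes a nonconstant rule, since a shape with three leaves is determined by its split. If $r\geq3$, the minimality of $r$ shows that $\psi$ has the same value on all shapes other than the one with a single branching node. Again $\psi$ realizes a nonconstant rule, a contradiction.

\medskip\noindent\emph{Step 2: the parameter $a_\xi$.}
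Let $(a_\eta)$ be a treetop indiscernible. The \emph{profile} of a set of $n$ leaves above $\xi$ is the composition of $n$, possibly with one part, obtained by grouping them by children of $\xi$. Apply Step 1 above one child at a time, appending $a_\xi$ and the other leaves to each tuple. This shows that the type over $a_\xi$ depends only on the profile.

If it is not constant, then some formula $\theta$ distinguishes a profile $(s_1,\dots,s_k)$ from the one obtained by merging two parts $s_p,s_{p+1}$. Given $K$ and $h$, fix an increasing sequence of leaves. It consists of $s_1+\dots+s_{p-1}$ initial leaves, then a group of $n$ leaves for each $\eta\in K^h$, then $s_{p+2}+\dots+s_k$ final leaves.

For $\mu\in K^h$, partition $K^h$ into intervals: the maximal subtrees not containing $\mu$, together with $\{\mu\}$. We can place a sequence of the same length above $\xi$ so that each interval of groups lies above its own child, and so that the initial and final leaves lie above further children as in the profile. By Step 1 this sequence has the same type as the fixed one. Hence there is a tuple $z_\mu$ which is related to the fixed sequence as $a_\xi$ is to this one.

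For $\eta<\nu<\mu$, apply $\theta$ to $z_\mu$, the initial and final leaves, $s_p$ leaves from the group of $\eta$, and $s_{p+1}$ leaves from the group of $\nu$. The result records whether $\eta$ and $\nu$ lie in the same interval, that is, whether $\{\eta,\nu,\mu\}$ has split $(2,1)$. This realizes a nonconstant rule.
\end{proof}

\begin{lem}\label{lem:twoparts}
Suppose $\chi$ is not constant on compositions with two parts, and every $c_{\chi,2,h}$ is a $\varphi$-coloring. Then $T$ codes trees.
\end{lem}

\begin{proof}
Choose $s$ with $\chi(s,n-s)\ne\chi(s+1,n-s-1)$. For $\eta\in2^h$, merge the tuples at $n$ leaves of $2^{h+n}$ above $\eta$. Let $\psi(x,y,z)$ apply $\varphi$ to $s$ leaves from $x$, one from $y$ and $n-s-1$ from $z$. For $\eta<\nu<\mu$, the resulting split is $(s+1,n-s-1)$ if $\delta(\eta,\nu)>\delta(\nu,\mu)$, and is $(s,n-s)$ otherwise. So $\psi$ or $\neg\psi$ witnesses that $T$ codes trees.
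\end{proof}

\begin{prop}\label{prop:lower}
If $T$ is unstable, then $\IND^2(T)$ implies $\ADS$. If $T$ has IP, then $\IND^2(T)$ implies $\RT$. If $T$ codes trees, then $\IND(T)$ implies $\ACA$. If $T$ is not treeless, then $\IND(T)$ implies $\BB$.
\end{prop}

\begin{proof}
Given $\psi(x;y)$, let $\varphi(x_1y_1,x_2y_2)$ be $\psi(x_1;y_2)$. If $\psi$ has the order property, then for every linear order $<_L$ on $\omega$, the coloring which records whether $s<_Lt$, for $s<t$, is a $\varphi$-coloring. If $\psi$ has IP, then every coloring of pairs is a $\varphi$-coloring.

Suppose $T$ codes trees. We use a form of Jockusch's coding \cite{Jockusch}. Given $X$, let $X'_s$ be the stage $s$ approximation to $X'$. Define $\eta_s\in2^\omega$ by $\eta_s(2k)=1$ if and only if $k\in X'_s$, and $\eta_s(2k+1)=1$ if and only if $k<s$. These sequences are strictly increasing lexicographically. Color $r<s<t$ according to whether $\delta(\eta_r,\eta_s)>\delta(\eta_s,\eta_t)$. This is an $X$-computable instance of $\IND(T)$. If $\{t_0<t_1<\cdots\}$ is homogeneous, then the numbers $\delta(\eta_{t_j},\eta_{t_{j+1}})$ are strictly monotone, hence increasing. So $\eta_{t_j}$ agrees with $\lim_s\eta_s$ below $j$, and the homogeneous set joined with $X$ computes $X'$.

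Suppose $T$ is not treeless, and let $\varphi$ realize a nonconstant $\chi$. Let $r$ be least such that $\chi$ is not constant on compositions with at most $r$ parts. If $r=2$, then $T$ codes trees. So we get $\ACA$, which implies $\BB$.

If $r\ge3$, choose $(s_1,\dots,s_r)$ whose value differs from that of the compositions with fewer parts. As in Lemma \ref{lem:twoparts}, replace each leaf by $n$ leaves above it, and apply $\varphi$ to $s_j$ leaves from the $j$th argument. The resulting formula detects whether $r$ leaves have split $(1,\dots,1)$. For any $d$, each initial segment of $\omega$ embeds in some $K^h$ with $\delta_d$ going to $\delta$: to obtain the leaf for $s$ from the leaf for $s-1$, increase coordinate $d(s)$ by one and reset the later coordinates to $0$. Hence the coloring of $r$-sets by flatness is an instance of $\IND(T)$. If $\lim_sd(s)=\infty$, no infinite set has all its $r$-subsets flat. So an infinite homogeneous set has no flat $r$-subset.
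\end{proof}

\begin{prop}\label{prop:stable}
If $T$ is stable, then every $\varphi$-coloring $c$ of $\omega$ has an infinite $c$-computable homogeneous set.
\end{prop}

\begin{proof}
We use induction on the exponent $n$, the case $n=1$ being trivial. For $Y\subseteq\omega$ and an $(n-1)$-set $\sigma$, let
\[
Y^{\sigma,i}=\{y\in Y\mid y>\max\sigma,\ c(\sigma\cup\{y\})=i\}.
\]
Put $\rk(Y)\ge0$ if $Y\neq\emptyset$. Put $\rk(Y)\ge k+1$ if $\rk(Y^{\sigma,0})\geq k$ and $\rk(Y^{\sigma,1})\geq k$ for some $\sigma$. Since $\varphi(x_1\dots x_{n-1};x_n)$ is stable, it has finite $2$-rank \cite[Theorem II.2.2]{Shelah}, so these ranks are bounded. For $c$-computable $Y$, the statement $\rk(Y)\ge k$ is uniformly $c$-c.e.

Let $Y$ be an infinite $c$-computable set of least rank $k$. For each $\sigma$, some $Y^{\sigma,i}$ is infinite and so has rank at least $k$. The other has rank less than $k$ and so is finite. Searching for the one of rank at least $k$, we compute from $c$ the index $i=c'(\sigma)$ of the infinite one.

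We can therefore compute an infinite $S\subseteq Y$ such that $c(\sigma\cup\{y\})=c'(\sigma)$ whenever $\sigma\cup\{y\}\subseteq S$ and $y>\max\sigma$. On each finite subset of $S$, the coloring $c'$ is given by $\varphi$ with a parameter in the last place. By induction $c'$ has an infinite $c$-computable homogeneous subset of $S$, and this set is homogeneous for $c$.
\end{proof}

\section{$\IND(T)$ does not imply $\SCAC$, $\BB$ or $\ACA$}\label{sec:sep}

\subsection{Outline}

We prove the three separations together. Fix an oracle $Z_0$, which will be $T$ or $\emptyset$. The ground construction produces a $Z_0$-computable partial order $\prec$ on $\omega$, a $Z_0$-computable function $d$ with $\lim_sd(s)=\infty$, and a set $B\le_TZ_0'$. Here $x\prec y$ implies $x<y$, each $x\in B$ is below almost all elements, and each $x\notin B$ is incomparable with almost all elements. The iteration then adds homogeneous sets and paths through trees while preserving a genericity property of $B$ and $d$. We present the iteration first and treat $\prec$, $d$ and $B$ as given.

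An \emph{ordered poset} $H$ is a partial order $<_H$ on a nonempty set $\{0,\dots,|H|-1\}$ which is contained in the usual order. Copies of ordered posets are required to respect both orders. We use three classes:
\begin{itemize}
\item $\K_1$, whose only member is the two element chain;
\item $\K_2$, the class of all finite chains; and
\item $\K_3$, the class of all ordered posets.
\end{itemize}
We write $\K$ for any one of them. Any two members of $\K$ have copies in a common member.

\begin{defn}
A \emph{node} is a sequence $\nu=(R_0,\dots,R_{j-1})$ of nonempty finite sets with $R_0<\dots<R_{j-1}$. For $j<|H|$, it is \emph{$H$-correct} if
\begin{itemize}
\item $R_l\subseteq B$ when $l<_Hj$, and $R_l\cap B=\emptyset$ otherwise; and
\item there is a $v$ such that, for all $l<j$ and $x\in R_l$, we have $\delta_d(x,y)=v$ for every $y$ in a later entry of $\nu$ and for every sufficiently large $y$.
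\end{itemize}
A \emph{challenge of type $H$} is a set $W$ of nodes of length less than $|H|$ which contains the empty node. It is \emph{met} if there are an $H$-correct $\nu\in W$ and an $x$ such that $\nu^\frown R\notin W$ for all $R>\{x\}$. A set $Z$ is \emph{$\K$-weak} if every $Z$-c.e.\ challenge with type in $\K$ is met.
\end{defn}

Correctness passes to subnodes in the following sense.
\begin{quote}
$(*)$ Let $(R_0,\dots,R_{j-1})$ be $\bH$-correct. Suppose that $l_0<\dots<l_{k-1}<j$ form a copy in $\bH$ of the first $k+1$ points of $H$, and that $\emptyset\neq R'_a\subseteq R_{l_a}$ for $a<k$. Then $(R'_0,\dots,R'_{k-1})$ is $H$-correct.
\end{quote}

The ground construction will make $Z_0$ a $\K_3$-weak set. Hence $Z_0$ is $\K$-weak for each of the three classes.

\begin{lem}\label{lem:weak}
A $\K_3$-weak set computes no infinite chain or antichain for $\prec$. A $\K_2$-weak set computes no solution to the instance $d$ of $\BB$. A $\K_1$-weak set does not compute $B$.
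\end{lem}

\begin{proof}
Let $Z$ be $\K$-weak, let $S\le_TZ$ be infinite, and let $H\in\K$. Consider the challenge consisting of all nodes of length less than $|H|$ whose entries are singletons from $S$. Since it is met, it contains a correct node of length $|H|-1$.

If $H$ is the two element chain, this shows that $S$ meets $B$. If $H$ is the two element antichain, it shows that $S$ meets the complement of $B$. An infinite chain is contained in $B$ and an infinite antichain is disjoint from $B$, so the first statement follows.

If $H$ is a chain of size $r$, the correct node together with a large element of $S$ is a flat $r$-set. This gives the second statement.

Finally, the complement of $B$ is infinite because $Z_0$ is $\K_3$-weak. It does not meet $B$, so no $\K_1$-weak set computes it.
\end{proof}

\subsection{Iteration forcing}

Let $c$ be a coloring of $\omega$ of exponent $n\ge2$. We first isolate the finite property of $c$ that the forcing needs.

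A \emph{block system} is a sequence of finite sets $D_0<\dots<D_{N-1}$, each of size at least $n$, such that the color of an $n$-set $S\subseteq\bigcup_lD_l$ meeting at least two blocks depends only on the numbers $|S\cap D_l|$. A set $D\subseteq X$ is \emph{$m$-rich in $X$} if every pattern of size at most $m$ that occurs in $X$ occurs in $D$.

\begin{defn}
The coloring $c$ has the \emph{block property} for $\K$ if for all $H\in\K$ and $m_0$ there are $\bH\in\K$ and $m$ such that the following holds. Let $X\subseteq\omega$, and let $(D_l)_{l<|\bH|}$ be a block system whose blocks are $m$-rich in $X$. Then there are a color $i$ and a copy $u$ of $H$ in $\bH$ such that
\begin{itemize}
\item every $n$-subset of $\bigcup_{l\in u}D_l$ meeting at least two blocks has color $i$; and
\item $X$ has an $i$-homogeneous subset of size $m_0$.
\end{itemize}
\end{defn}

We use the theorem of Ne\v{s}et\v{r}il and R\"odl that ordered posets form a Ramsey class \cite{NR}. It states that for ordered posets $Q$ and $P$ and a number $k$, there is an ordered poset $\bH$ such that every $k$-coloring of the copies of $Q$ in $\bH$ is constant on the copies of $Q$ inside some copy of $P$.

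\begin{lem}\label{lem:block}
The coloring $c$ has the block property for $\K$ in each of these cases.
\begin{enumerate}
\item[(a)] $\K=\K_1$, $c$ is a $\varphi$-coloring, and $T$ does not code trees.
\item[(b)] $\K=\K_2$, $c$ is a $\varphi$-coloring, and $T$ is treeless.
\item[(c)] $\K=\K_3$, and either $c$ is a $\varphi$-coloring and $T$ is NIP and treeless, or $n=2$ and $c$ has finite VC-dimension.
\end{enumerate}
\end{lem}

\begin{proof}
There are finitely many rules of exponent $n$. In case (a), let $K=2$. By Lemma \ref{lem:twoparts}, there is an $h$ such that $c_{\chi,2,h}$ does not occur in $\omega$ for any $\chi$ which is nonconstant on compositions with two parts. In cases (b) and (c), Proposition \ref{prop:treeless} gives $K\ge2$ and $h$ such that $c_{\chi,K,h}$ does not occur for any nonconstant $\chi$. (For $n=2$, every rule is constant.) Increase $h$ so that $K^h\geq m_0$, and let $m=K^h$.

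Say that a set $v$ of indices \emph{follows} $\chi$ if every $n$-subset of $\bigcup_{l\in v}D_l$ meeting at least two blocks has the color that $\chi$ assigns to the list of its nonzero intersection sizes. Suppose $v$ follows $\chi$ and $|v|\ge K$. We claim that $c_{\chi,K,g}$ occurs in $X$ for each $g\le h$. This is trivial for $g=0$. If it holds for some $g<h$, then by richness $c_{\chi,K,g}$ occurs in every block. The union of copies taken from $K$ blocks indexed in $v$ is then a copy of $c_{\chi,K,g+1}$.

By the choice of $K$ and $h$, the rule $\chi$ has a constant value $i$. In case (a) this holds on compositions with two parts, which is all that we will use there. Moreover, $X$ has an $i$-homogeneous subset of size $K^h$. It thus suffices to choose $\bH$ so that, for every block system, some set of at least $K$ indices containing a copy of $H$ follows a rule.

In case (a), take $\bH=H$. A system of two blocks follows a rule by definition.

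For the other cases, note that a set $w$ of $r$ indices, where $2\le r\le n$, determines a function $\chi_w$ on the compositions of $n$ with $r$ parts. It gives the colors of the $n$-sets which meet exactly the blocks indexed by $w$. In case (b), take a chain $\bH$ so long that Ramsey's Theorem yields $\max(K,|H|)$ indices on which $\chi_w$ depends only on $|w|$.

In case (c), choose $k$ so that no partition of the variables of $\varphi$ into two groups allows $k$ tuples to be shattered. In the second alternative of (c), choose $k$ larger than the VC-dimension of $c$. Let $Q$ be an ordered poset with at most $n$ points in which $q$ covers $p$. Deleting the relation $p<_Qq$ leaves an ordered poset $Q'$.

Form $Q^*$ from $Q$ by replacing $p$ with an antichain $p_1,\dots,p_k$, and replacing $q$ with an antichain of points $q_J$, for $J\subseteq\{1,\dots,k\}$. Put $p_a$ below $q_J$ if and only if $a\in J$, and let all other relations be inherited from $Q$. This relation is transitive because no point of $Q$ lies between $p$ and $q$. Choosing one $p_a$, one $q_J$ and all the remaining points gives a copy of $Q$ if $a\in J$, and a copy of $Q'$ otherwise.

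Let $P$ have at least $K$ points and contain $H$ and all these finitely many posets $Q^*$. Apply the Ne\v{s}et\v{r}il--R\"odl theorem once for each ordered poset of size between $2$ and $n$. We obtain $\bH$ such that, for every block system, there is a copy of $P$ on which $\chi_w$ depends only on the isomorphism type of $w$. Write $\chi_Q$ for its value on copies of $Q$.

Suppose $\chi_Q$ and $\chi_{Q'}$ differ at a composition $\bar s$. Choose points according to $\bar s$ from the blocks of a copy of $Q^*$. The $k$ tuples chosen from the blocks of $p_1,\dots,p_k$ are then shattered by the tuples chosen from the blocks of the $q_J$ and the remaining points. This contradicts the choice of $k$, so $\chi_Q=\chi_{Q'}$. Repeatedly deleting covering relations turns any $Q$ into an antichain. Hence $\chi_Q$ depends only on $|Q|$, and the copy of $P$ follows a rule.
\end{proof}

A \emph{link} of $c$ is a coloring $\tau\mapsto c(\sigma\cup\tau\cup\pi)$ of a set $E$, where $\sigma<E<\pi$ and $1\le|\sigma|+|\pi|<n$. If $\Lambda$ is a set of patterns, a \emph{$\Lambda$-coloring} is a coloring all of whose finite restrictions are in $\Lambda$.

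\begin{prop}\label{prop:step}
Let $\I$ be a Scott ideal of $\K$-weak sets, let $Z\in\I$, and let $c\le_TZ$ have the block property for $\K$. Let $\Lambda\in\I$ be a set of patterns of exponents $1,\dots,n-1$, closed under restriction. Assume that every link of $c$ is a $\Lambda$-coloring, and that every $\Lambda$-coloring in $\I$ of an infinite set has an infinite homogeneous set in $\I$. Then $c$ has an infinite homogeneous set $G$ such that $Z\oplus G$ is $\K$-weak.
\end{prop}

We set up the forcing for this proposition. By passing to a subset at most twice, choose an infinite $X_0\in\I$, a set of colors $I\subseteq\{0,1\}$ and a number $m_0$ with the following properties. For $i\in I$, every infinite subset of $X_0$ in $\I$ has arbitrarily large finite $i$-homogeneous subsets. For $i\notin I$, the set $X_0$ has no $i$-homogeneous subset of size $m_0$.

A pair $(F,Y)$ is \emph{$i$-valid} if $F$ is finite, $F<Y$, and every $n$-subset of $F\cup Y$ that meets $F$ has color $i$. A \emph{condition} is a triple $(F_0,F_1,X)$ such that $X\subseteq X_0$ is an infinite member of $\I$ and $(F_i,X)$ is $i$-valid for both $i$. A condition $(F_0',F_1',X')$ \emph{extends} it if $X'\subseteq X$ and $F_i\subseteq F'_i\subseteq F_i\cup X$ for both $i$.

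An \emph{operator} of type $H$ is a $Z$-computable map which assigns to each finite set $F$ a finite challenge $W^F$ of type $H$, such that $W^F\subseteq W^{F\cup\tau}$ whenever $F<\tau$. For infinite $G$, let $W^G$ be the union of the $W^F$ over the finite initial segments $F$ of $G$. Every $(Z\oplus G)$-c.e.\ challenge has this form.

The condition $(F_0,F_1,X)$ \emph{forces $W$ on side $i$} if there are an $H$-correct $\nu\in W^{F_i}$ and an $x$ such that $\nu^\frown R\notin W^{F_i\cup\tau}$ for all finite $i$-homogeneous $\tau\subseteq X$ and all $R>\{x\}$.

\begin{lem}\label{lem:force}
Let $W_0,W_1$ be operators of types $H_0,H_1\in\K$. Every condition has an extension which, for some $i\in I$, forces $W_i$ on side $i$.
\end{lem}

\begin{proof}
Suppose that $(F_0,F_1,X)$ has no such extension. Let $H\in\K$ contain copies of $H_0$ and $H_1$. Take $\bH$ and $m$ from the block property for $H$ and $m_0$, and let $N=|\bH|$. Replace $X$ by an infinite subset in $\I$ in which as few patterns of size at most $m$ occur as possible. Now every infinite subset of $X$ in $\I$ has a finite subset which is $m$-rich in $X$.

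\medskip\noindent\emph{Step 1: a challenge of type $\bH$.}
Suppose we have finite subsets $E_0<\dots<E_{j-1}$ of $X$ and a node $(R_0,\dots,R_{j-1})$, where $j<N$. Let $U_j=\bigcup_{l<j}E_l$. A set $Y\subseteq X$ is \emph{uniform} over $U_j$ if $U_j<Y$ and, for each nonempty $\sigma\subseteq U_j$ of size less than $n$, the link $\tau\mapsto c(\sigma\cup\tau)$ is constant on $Y$.

A \emph{task} at $j$ relative to $Y$ is a triple $(i,\rho,\nu)$ such that
\begin{itemize}
\item $i\in I$, $\rho\subseteq U_j$, and $(F_i\cup\rho,Y)$ is $i$-valid;
\item $\nu=(R'_0,\dots,R'_{k-1})\in W_i^{F_i\cup\rho}$; and
\item there are $l_0<\dots<l_{k-1}<j$ which, together with $j$, form a copy in $\bH$ of the first $k+1$ points of $H_i$, and $R'_a\subseteq R_{l_a}$ for all $a<k$.
\end{itemize}
There are finitely many tasks. If $Y$ is uniform, they are unchanged when $Y$ is replaced by a subset of size at least $n$. A set $D\subseteq Y$ \emph{solves} the task \emph{with $R$} if $\nu^\frown R\in W_i^{F_i\cup\rho\cup\tau}$ for some finite $i$-homogeneous $\tau\subseteq D$.

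We define \emph{systems} by induction on length. The empty sequence is a system. A system $(E_l,R_l)_{l<j}$ with $j<N$ is continued by a pair of finite sets $(E_j,R_j)$ if $(R_0,\dots,R_j)$ is a node, $E_j\subseteq X$ is uniform over $U_j$, and the following holds with $k_j=2^{|U_j|+nN}$.
\begin{quote}
For any family of at most $k_j$ $\Lambda$-colorings of $E_j$, there is a set $D\subseteq E_j$ homogeneous for each of them such that $|D|\geq n$, $D$ is $m$-rich in $X$, and $D$ solves each task at $j$ relative to $E_j$ with some $R\subseteq R_j$.
\end{quote}
Being a system is decidable in $Z\oplus X\oplus\Lambda\in\I$. So the nodes $(R_0,\dots,R_{j-1})$ of the systems of length $j<N$ form a challenge $W^*$ of type $\bH$ which is c.e.\ in a $\K$-weak set. Hence $W^*$ is met, say by the correct node $\nu^*=(R_0,\dots,R_{j-1})$ and the number $x$. We may assume that $x$ bounds the entries of $\nu^*$. Fix a system $(E_l,R_l)_{l<j}$ with this node.

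\medskip\noindent\emph{Step 2: this system can be continued with $R_j>\{x\}$.}
Homogenizing finitely many links, choose an infinite $Y\subseteq X$ in $\I$ which is uniform over $U_j$. Call a finite $D\subseteq Y$ \emph{good} if $|D|\geq n$, $D$ is $m$-rich in $X$, and $D$ solves each task at $j$ relative to $Y$ with some $R>\{x\}$. Goodness is decidable in a member of $\I$ and passes to supersets.

We claim that every infinite $Y'\subseteq Y$ in $\I$ has a good subset. Let $(i,\rho,\nu)$ be a task. By $(*)$, the node $\nu$ is $H_i$-correct. Replacing $F_i$ by $F_i\cup\rho$ and $X$ by $Y'$ gives an extension of our condition. It does not force $W_i$ on side $i$, so a finite subset of $Y'$ solves the task with some $R>\{x\}$. Taking the union of these subsets over all tasks, and adding an $m$-rich set of size at least $n$, proves the claim.

It follows that some finite initial segment $E_j$ of $Y$ has, for any family of at most $k_j$ $\Lambda$-colorings, a good subset homogeneous for all of them. Otherwise the families without such a subset, on the initial segments of $Y$, form an infinite tree in $\I$ with computably bounded branching. Since $\I$ is a Scott ideal, it contains a path, which is a finite family of $\Lambda$-colorings of $Y$. By hypothesis, they have a common infinite homogeneous set $Y'\in\I$. This set has no good subset, contrary to the claim.

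Let $R_j$ consist of $x+1$ and the elements of the finitely many sets $R>\{x\}$ with which $E_j$ solves a task. Then $(E_j,R_j)$ continues the system. If $j+1<N$, then $\nu^{*\frown}R_j\in W^*$, contradicting the choice of $\nu^*$ and $x$. Thus we have a system $(E_l,R_l)_{l<N}$ of length $N$.

\medskip\noindent\emph{Step 3: there is no system of length $N$.}
We choose $D_l\subseteq E_l$ for $l=N-1,\dots,0$, in this order. Having chosen the later sets, let $V_l$ consist of the first $n$ elements of each of them. There are at most $k_l$ links $\tau\mapsto c(\sigma\cup\tau\cup\pi)$ on $E_l$ with $\sigma\subseteq U_l$ and $\emptyset\neq\pi\subseteq V_l$. Let $D_l$ be the set provided for these links by the definition of a system.

The $D_l$ form a block system. To see this, take an $n$-set meeting at least two of them. By uniformity, we may replace its part in the last block it meets by an initial segment of that block without changing its color. By the choice of the $D_l$, we may then do the same in each earlier block, from right to left. The resulting set depends only on the intersection sizes.

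The block property gives a color $i$ and a copy of $H$ in $\bH$. Since $X\subseteq X_0$ has an $i$-homogeneous subset of size $m_0$, we have $i\in I$. Let $l_0<\dots<l_{h-1}$ be a copy of $H_i$ inside this copy of $H$. Every $n$-set which is contained in the blocks $D_{l_a}$ and meets at least two of them has color $i$.

For $a\le h$ we construct an $i$-homogeneous set $\rho_a\subseteq\bigcup_{b<a}D_{l_b}$ and a node $\nu_a\in W_i^{F_i\cup\rho_a}$ of length $a$ whose $b$th entry is contained in $R_{l_b}$. Let $\rho_0$ and $\nu_0$ be empty. Suppose $a<h$ and we have $\rho_a$ and $\nu_a$. Every $n$-subset of $\rho_a\cup D_{l_a}$ that meets $\rho_a$ has color $i$. By uniformity, the same holds with $E_{l_a}$ in place of $D_{l_a}$. So $(F_i\cup\rho_a,E_{l_a})$ is $i$-valid, and $(i,\rho_a,\nu_a)$ is a task at $l_a$. The set $D_{l_a}$ solves it, using an $i$-homogeneous $\tau\subseteq D_{l_a}$ and some $R\subseteq R_{l_a}$. Put $\rho_{a+1}=\rho_a\cup\tau$ and $\nu_{a+1}=\nu_a{}^\frown R$.

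Finally, $\nu_h$ is a node of length $h=|H_i|$ in a challenge of type $H_i$. This is impossible.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:step}]
Starting from $(\emptyset,\emptyset,X_0)$, apply Lemma \ref{lem:force} to each of the countably many pairs of operators in turn. For some $i\in I$, every operator is eventually forced on side $i$. Indeed, otherwise we could pair an operator never forced on each side in $I$ to contradict the construction. Let $G$ be the union of the sets $F_i$ for this $i$. It is $i$-homogeneous.

To see that $G$ is infinite, fix $k$ and consider the operator whose type is the two element chain and for which $W^F$ contains the empty node and the nodes $(\{y\})$ with $y\in F$ and $|F\cap[0,y]|\ge k$. Because $i\in I$, no condition forces this operator on side $i$ by means of the empty node. So $|G|\geq k$.

If $(F_0,F_1,X)$ is a condition in our sequence, then every sufficiently long initial segment of $G$ has the form $F_i\cup\tau$ with $\tau\subseteq X$ $i$-homogeneous. Therefore $W^G$ is met for every operator $W$, and $Z\oplus G$ is $\K$-weak.
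\end{proof}

\begin{lem}\label{lem:WKL}
If $Z$ is $\K$-weak, then every nonempty $\Pi^0_1(Z)$ subclass of $2^\omega$ has a member $Y$ such that $Z\oplus Y$ is $\K$-weak.
\end{lem}

\begin{proof}
Let $\mathcal Q$ be such a class, and let $W^Y$ be a challenge of type $H\in\K$ which is uniformly c.e.\ in $Z\oplus Y$. It suffices to find a nonempty $\Pi^0_1(Z)$ subclass on which $W^Y$ is met. We can then treat all indices in turn and intersect.

Say that a node $\nu$ is \emph{inside} a node $\nu^*$ of the same length if each entry of $\nu$ is contained in the corresponding entry of $\nu^*$. Let $W^*$ be the set of nodes $\nu^*$ such that, for every $Y\in\mathcal Q$, some node of $W^Y$ is inside $\nu^*$. By compactness, $W^*$ is a $Z$-c.e.\ challenge of type $H$. Let it be met by $\nu^*$ and $x$, where $x$ bounds the entries of $\nu^*$.

Suppose that for every $Y\in\mathcal Q$ there were a $\nu$ inside $\nu^*$ and an $R>\{x\}$ with $\nu^\frown R\in W^Y$. By compactness, finitely many sets $R$ would suffice, and their union would extend $\nu^*$ in $W^*$. So there are $Y_0\in\mathcal Q$ and $\nu\in W^{Y_0}$ inside $\nu^*$ such that $\nu^\frown R\notin W^{Y_0}$ for all $R>\{x\}$. The node $\nu$ is correct by $(*)$. Take the class of all $Y\in\mathcal Q$ which agree with $Y_0$ on the use of the enumeration of $\nu$ and satisfy $\nu^\frown R\notin W^Y$ for all $R>\{x\}$.
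\end{proof}

\subsection{Ground construction}

\begin{lem}\label{lem:ground}
For every $Z_0$ there are $\prec$, $d$ and $B$ as in the outline for which $Z_0$ is $\K_3$-weak.
\end{lem}

\begin{proof}
List the $Z_0$-c.e.\ challenges $W_e$ with their types $H_e$. At stage $s$ we define $B_s\subseteq[0,s)$ and $d(s)$, and we declare $x\prec s$ if and only if $x\in B_s$. Strategy $e$ holds a node $\nu\in W_e$ of some length $j$, and markers $t_0<\dots<t_j$. Initially $\nu$ is empty and $t_0=e$. Let $B_0=\emptyset$ and $d(0)=0$.

At stage $s>0$, look for the least $e$ such that $\nu^\frown R$ has been enumerated in $W_e$ for some $R\subseteq[t_j,s)$. If there is none, let $B_s=B_{s-1}$ and $d(s)=s$. Otherwise strategy $e$ acts. It replaces $\nu$ by $\nu^\frown R$, and sets $t_{j+1}=s$, $d(s)=e$ and
\[
B_s=\big(B_{s-1}\cap[0,t_0)\big)\cup\bigcup\{[t_l,t_{l+1})\mid l<_{H_e}j+1\}.
\]
Each strategy $e'>e$ is then reset to the empty node, with first marker $\max(e',s)$.

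A strategy acts fewer than $|H_e|$ times between resets, so each acts finitely often. Only strategies $e\le x$ can change the membership of $x$. Hence $B=\lim_sB_s$ exists, and $\lim_sd(s)=\infty$. The first marker of a strategy is always at least the last marker of each strategy of higher priority. Thus, until $e$ next acts or is reset, $B_s$ does not change below its last marker.

To prove that $\prec$ is transitive, we show by induction that $B_s$ is downward closed under $\prec$. This is clear if no strategy acts at $s$. Suppose $e$ acts, and let $x\prec y\in B_s$. If $y<t_0$, then $x\in B_s$ by induction. Otherwise $y\in[t_l,t_{l+1})$ for some $l<_{H_e}j+1$, and there are three cases.
\begin{itemize}
\item If $x<t_0$, then $x\in B_y\cap[0,t_0)=B_s\cap[0,t_0)$.
\item If $x\geq t_l$, then $x\in[t_l,t_{l+1})\subseteq B_s$.
\item If $x\in[t_{l'},t_{l'+1})$ with $l'<l$, then $x\in B_y\cap[0,t_l)=B_{t_l}$. So $l'<_{H_e}l$, hence $l'<_{H_e}j+1$ and $x\in B_s$.
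\end{itemize}

Finally, let $\nu=(R_0,\dots,R_{j-1})$ and $t_0,\dots,t_j$ be the final data of strategy $e$. Then $R_l\subseteq[t_l,t_{l+1})$, and this interval is contained in $B$ or disjoint from $B$ according as $l<_{H_e}j$ or not. We have $d(s)=e$ for $s=t_1,\dots,t_j$, and $d(s)>e$ for all other $s>t_0$. So $\nu$ is $H_e$-correct, with $v=e$. Since $e$ never acts again, there is no $R>\{t_j\}$ with $\nu^\frown R\in W_e$. Thus $W_e$ is met.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The positive statements follow from Propositions \ref{prop:lower} and \ref{prop:stable}, since $\RT$ implies $\IND^2(T)$ and $\ACA$ implies $\IND(T)$. For the non-implications in (2), (3) and (4), let $\K$ be $\K_3$, $\K_2$ and $\K_1$ respectively. Apply Lemma \ref{lem:ground} with $Z_0=T$.

We prove the following by induction on $n$: if $Z\geq_TT$ is $\K$-weak and $c\le_TZ$ is a $\varphi$-coloring of exponent $n$, then $c$ has an infinite homogeneous set $G$ such that $Z\oplus G$ is $\K$-weak. This is trivial for $n=1$.

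Let $n\ge2$. Alternating the induction hypothesis with Lemma \ref{lem:WKL}, build a Scott ideal $\I$ of $\K$-weak sets which contains $Z$ and satisfies $\IND^{n-1}(T)$. There are finitely many formulas $\psi$ obtained from $\varphi$ by turning some initial and final arguments, at least one but not all, into parameters appended to the tuples. Let $\Lambda$ be the set of patterns which are $\psi$-colorings for one of these $\psi$. Then $\Lambda\le_TT$ because $T$ is complete, and every link of $c$ is a $\Lambda$-coloring. A $\Lambda$-coloring of an infinite set is a $\psi$-coloring for a single $\psi$, since one $\psi$ works for infinitely many initial segments. So Lemma \ref{lem:block} and Proposition \ref{prop:step} give $G$.

Now start from $Z_0$, and successively add solutions to all instances of $\WKL$ and $\IND(T)$ that appear. This gives a Scott ideal of $\K$-weak sets which satisfies $\IND(T)$ and contains $\prec$ and $d$. By Lemma \ref{lem:weak}, it fails $\SCAC$ in case (2) and fails $\BB$ in case (3). In case (4) it does not contain $B\le_TZ_0'$, so it fails $\ACA$.
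\end{proof}

The same argument proves the first half of Theorem \ref{thm:VC}. Take $Z_0=\emptyset$ and $\K=\K_3$, and let $\Lambda$ be the set of all patterns of exponent $1$. Every Scott ideal satisfies the hypothesis on $\Lambda$ in Proposition \ref{prop:step}, and Lemma \ref{lem:block}(c) applies to every instance of $\RTVC$.

\section{$\ADS$ does not imply $\RTVC$}

It remains to prove the second half of Theorem \ref{thm:VC}. Following \cite{PateyPO}, call a formula $\theta(R,S)$ \emph{essential} if for every $x$ there is a finite $R>\{x\}$ such that for every $y$ there is a finite $S>\{y\}$ with $\theta(R,S)$. Consider this property of sets $A$ and $Z$:
\begin{quote}
$(\dagger)$ Every essential $\Sigma^0_1(Z)$ formula holds for some $R\subseteq A$ and $S\subseteq\omega\setminus A$.
\end{quote}
It says that the pair $(\omega\setminus A,A)$ is dependently $Z$-hyperimmune. Patey \cite{PateyPO} proved that if $(\dagger)$ holds for $Z$, then every $Z$-computable instance of $\ADS$ has a solution $G$ such that $(\dagger)$ holds for $Z\oplus G$. Also, $(\dagger)$ implies that $Z$ computes no infinite subset of $A$ or of its complement.

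So it suffices to find a computable coloring $c$ of finite VC-dimension such that $A(x)=\lim_sc(\{x,s\})$ exists for all $x$ and $(\dagger)$ holds for $Z=\emptyset$. The construction below is essentially Patey's. We only add a count of traces.

List the $\Sigma^0_1$ formulas $\theta_e$. Strategy $e$ has a marker $t_e$, initially $e$, and starts out unsatisfied. Let $A_0=\emptyset$. At stage $s>0$, look for the least unsatisfied $e$ such that $\theta_e(R,S)$ has been verified for some $R\subseteq[t_e,t']$ and $S\subseteq(t',s)$, where $t_e\le t'<s$. If there is none, let $A_s=A_{s-1}$. Otherwise let
\[
A_s=\big(A_{s-1}\cap[0,t_e)\big)\cup[t_e,t'],
\]
and declare $e$ satisfied. Declare each $e'>e$ unsatisfied, with marker $\max(e',s)$. For $x<s$, put $c(\{x,s\})=1$ if and only if $x\in A_s$. Each strategy acts finitely often, so $A=\lim_sA_s$ exists. If $\theta_e$ is essential, then $e$ acts after its last reset, and this action secures $(\dagger)$ for $\theta_e$.

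Let $F$ have $k$ elements. Split $\omega$ into $k+1$ intervals on each of which $F'=F\cap[0,s)$ is constant. Fix one such interval, with first element $s_0$. Once $e$ has acted at a stage in this interval, any later action that affects $F'$ comes from a strategy of higher priority whose marker is at most the one used by $e$. Such an action overwrites what $e$ did on $F'$. Hence for $s$ in the interval, $A_s\cap F$ is either $A_{s_0}\cap F'$ or a set of the form
\[
\big(A_{s_0}\cap F'\cap[0,t)\big)\cup\big(F'\cap[t,t']\big).
\]
The sets $A_s$ therefore have $O(k^3)$ traces on $F$, which is fewer than $2^k$ for large $k$. So $c$ has finite VC-dimension, and the proof of Theorem \ref{thm:VC} is complete.

\section{Conclusion}

Theorem \ref{thm:main} characterizes stability, treelessness and the coding of trees by the strength of $\IND(T)$. It characterizes NIP among treeless theories, and Theorem \ref{thm:VC} does so for all theories in exponent $2$. We have not determined the exact strength of $\IND(T)$ inside the intermediate classes.

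\begin{question}
Does $\ADS+\WKL$ imply $\IND(T)$ for every treeless NIP theory $T$? Does $\RT+\WKL$ imply $\IND(T)$ for every treeless theory $T$?
\end{question}

We also do not know whether the last two dividing lines are distinct.

\begin{question}
Is there a theory which is not treeless but does not code trees?
\end{question}

If there is not, then Theorem \ref{thm:main} sorts all theories into four classes, marked by $\RCA$, $\ADS$, $\RT$ and $\ACA$, and $\IND(T)$ implies $\SCAC$ exactly when $T$ has IP or codes trees. If there is an NIP example, our results do not say whether its extraction principle implies $\SCAC$. This leads to a question with no model theory in it.

\begin{question}
Does $\BB+\ADS+\WKL$ imply $\SCAC$, or even $\RT$?
\end{question}

\end{document}
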